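\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\rea}{Re}

\title[A short proof of scattering for the 2D INLS]
{A short proof of energy scattering for the inhomogeneous nonlinear Schr\"odinger equation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55; 35P25}
\keywords{Inhomogeneous NLS, Scattering, Ground state, Dispersive estimate}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dinh and Xu--Zhao on scattering in $H^1$ for
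\[
i\partial_t u+\Delta u=\pm|x|^{-b}|u|^\alpha u,\quad (t,x)\in\R\times\R^2,\quad \alpha>2-b,
\]
with data below the ground state when the equation is focusing. The proof combines one Morawetz estimate with the dispersive estimate in a single Lebesgue space. Beyond the local existence theorem it uses no Strichartz estimates, and it never estimates a derivative of the nonlinearity. The original theorem concerns radial data and $0<b<1$. The present argument needs no symmetry and covers $0<b<2$.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This note concerns the long time behavior of solutions to
\begin{equation}\label{INLS}
\left\{
\begin{array}{rcl}
i\partial_t u+\Delta u&=&\pm F(u),\quad (t,x)\in\R\times\R^2,\\
u(0)&=&u_0,
\end{array}
\right.
\qquad F(u):=|x|^{-b}|u|^\alpha u,
\end{equation}
where $0<b<2$ and $\alpha>2-b$. The equation is defocusing with the plus sign and focusing with the minus sign. Its scaling preserves the $\dot H^{\gamma_c}$ norm, where $\gamma_c=1-\frac{2-b}{\alpha}\in(0,1)$. We write
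\[
m:=\alpha+b>2,\qquad \sigma_c:=\frac{1-\gamma_c}{\gamma_c}=\frac{2-b}{m-2},\qquad
P(f):=\frac{m}{\alpha+2}\int|x|^{-b}|f|^{\alpha+2}dx.
\]
With this normalization, the mass and the energy are
\[
M(f)=\|f\|_{L^2}^2,\qquad E(f)=\frac12\|\nabla f\|_{L^2}^2\pm\frac1mP(f).
\]

We take from the local theory only the following result of Genoud--Stuart \cite{GS}, an application of \cite[Theorem 4.3.1]{Cazenave}. Each $u_0\in H^1$ gives rise to a unique maximal solution $u\in C(I,H^1)\cap C^1(I,H^{-1})$. This solution conserves mass and energy, and $I=\R$ if its $H^1$ norm stays bounded. A global solution \emph{scatters in both time directions} if there are $u_0^\pm\in H^1$ with
\[
\|u(t)-e^{it\Delta}u_0^\pm\|_{H^1}\to0\quad\text{as }t\to\pm\infty.
\]

Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $\Delta Q-Q+F(Q)=0$ (see \cite{Genoud-2d,Farah}). Farah \cite{Farah} showed that solutions of the focusing equation are global when
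\begin{align}
E(u_0)[M(u_0)]^{\sigma_c}&<E(Q)[M(Q)]^{\sigma_c},\label{con-energy}\\
\|\nabla u_0\|_{L^2}\|u_0\|_{L^2}^{\sigma_c}&<\|\nabla Q\|_{L^2}\|Q\|_{L^2}^{\sigma_c}.\label{con-grad}
\end{align}
For radial data and $0<b<\frac23$, Farah--Guzm\'an \cite{FG} proved by concentration-compactness that these solutions scatter. Dinh \cite{Dinh} and, at the same time, Xu--Zhao \cite{XZ} replaced concentration-compactness by the method of Arora--Dodson--Murphy \cite{ADM} and enlarged the range of $b$.

\begin{theorem}[\cite{Dinh,XZ}]\label{theo-known}
Assume $0<b<1$ and $\alpha>2-b$. For radial $u_0\in H^1$ obeying \eqref{con-energy} and \eqref{con-grad}, the solution of the focusing problem \eqref{INLS} is global and scatters in both time directions.
\end{theorem}

Cardoso--Farah--Guzm\'an--Murphy \cite{CFGM} later removed the radial assumption, again by concentration-compactness. Murphy \cite{Murphy} and Campos--Cardoso \cite{CC} found simpler proofs for non-radial data in dimensions three and higher. As noted in \cite{CC}, their approach breaks down in the plane, where the free evolution decays too slowly.

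Our aim is a short proof of Theorem \ref{theo-known}. The proof gives the following stronger statement.

\begin{theorem}\label{theo-focus}
Assume $0<b<2$ and $\alpha>2-b$. For every $u_0\in H^1$ obeying \eqref{con-energy} and \eqref{con-grad}, the solution of the focusing problem \eqref{INLS} is global and scatters in both time directions.
\end{theorem}

\begin{remark}
For $0<b<1$ this is the two-dimensional case of the theorem in \cite{CFGM}. We have not found the range $1\le b<2$ in the literature.
\end{remark}

We regard \eqref{INLS} as a linear equation with potential $|x|^{-b}|u|^\alpha$, and we work in one space $L^p$ with $p$ large. As a multiplier from $L^p$ to $L^{p'}$, the potential has norm $O(w(t)^2)$, where $w(t)$ is a small power of $P(u(t))$. The dispersive kernel $|t|^{-(1-2/p)}$ is not integrable. It misses by so little, however, that a Morawetz bound $\int_IP(u)\,dt\lesssim|I|^\beta$ with \emph{any} $\beta<1$ gives
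\[
\sup_{t\in\R}\int_\R|t-s|^{-(1-2/p)}w(s)\,ds<\infty
\]
once $p$ is large enough. A scalar continuity argument then shows that $w(t)\to0$, so the potential is eventually a small perturbation. One linear lemma finishes the proof. Applied to $u$, it gives scattering in $L^2$. Applied to $u(t+h)-u(t)$, it upgrades the convergence to $H^1$.

In this way we dispense with several ingredients of \cite{Dinh,XZ}: the local theory in Strichartz spaces, the estimates for derivatives of $F(u)$, the radial Sobolev embedding, and the balancing of the recent past against the distant past. Apart from textbook inequalities, we quote only the local existence theorem above and the sharp Gagliardo--Nirenberg inequality.

\begin{remark}
Several of the ideas are borrowed. Proposition \ref{prop-mora} is the virial-Morawetz estimate of Dodson--Murphy \cite{DM}, which builds on \cite{OT}, in the non-radial form of \cite{Murphy,CC}. Using such an estimate to compensate for the slow decay in the plane is the idea of \cite{ADM}. Deducing $L^p$ decay from a Morawetz estimate and Duhamel's formula goes back to Lin--Strauss \cite{LS} and Ginibre--Velo \cite{GV}. Lemma \ref{lem-linear} is a version of Kato's smooth perturbation argument \cite{Kato66}. Trading regularity in space for regularity in time is a device from the local theory, due to Kato \cite{Kato87} and, for fractional orders, Pecher \cite{Pecher}. Our contribution is the argument of Section \ref{S3}, which links these tools through the single bound displayed above.
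\end{remark}

The same proof gives the defocusing result, obtained in \cite{Dinh} for radial data and $0<b<1$.

\begin{theorem}\label{theo-defocus}
Assume $0<b<2$ and $\alpha>2-b$. For every $u_0\in H^1$, the solution of the defocusing problem \eqref{INLS} is global and scatters in both time directions.
\end{theorem}

Section \ref{S2} contains the linear lemma, the variational bound and the Morawetz estimate. Theorems \ref{theo-focus} and \ref{theo-defocus} are proved in Section \ref{S3}. For completeness, the Appendix verifies the standard virial identity at $H^1$ regularity. We assume throughout that $u_0\ne0$.

\section{Preliminaries}\label{S2}

\subsection{Dispersive estimates}
Let $2<p<\infty$ and $\lambda:=1-\frac2p\in(0,1)$. Recall that $H^1\subset L^p$ and that
\begin{equation}\label{disp}
\|e^{it\Delta}f\|_{L^p}\le|t|^{-\lambda}\|f\|_{L^{p'}}
\end{equation}
(see \cite{Cazenave}). By density, $\|e^{it\Delta}f\|_{L^p}\to0$ as $t\to\infty$ for each $f\in H^1$. Moreover, if $J$ is a bounded interval and $G\in L^\infty(J,L^{p'})$, then
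\begin{equation}\label{TT}
\Big\|\int_Je^{-is\Delta}G(s)\,ds\Big\|_{L^2}^2\le\iint_{J\times J}|t-s|^{-\lambda}\|G(t)\|_{L^{p'}}\|G(s)\|_{L^{p'}}\,ds\,dt.
\end{equation}
To see this, mollify $G$ in $x$, expand the square, apply \eqref{disp}, and pass to the limit.

\begin{lemma}\label{lem-linear}
Let $v\in C([T,\infty),H^1)$ solve $i\partial_tv+\Delta v=G$ with $G\in C([T,\infty),L^{p'})$. Suppose that, for some continuous $\omega\ge0$ and all $t\ge T$,
\begin{equation}\label{small}
\|G(t)\|_{L^{p'}}\le\omega(t)\|v(t)\|_{L^p},\qquad \int_T^\infty|t-s|^{-\lambda}\omega(s)\,ds\le\frac12.
\end{equation}
Then $\|v(t)\|_{L^2}\le2\|v(T)\|_{L^2}$ for $t\ge T$, and $e^{-it\Delta}v(t)$ converges in $L^2$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Put $y(t):=\|v(t)\|_{L^p}$ and, for a bounded interval $J\subset[T,\infty)$, put $A_J:=(\int_J\omega y^2dt)^{1/2}$. Since $2y(t)y(s)\le y(t)^2+y(s)^2$, the second condition in \eqref{small} gives
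\begin{equation}\label{schur}
\iint_{J\times J}|t-s|^{-\lambda}\omega(t)y(t)\,\omega(s)y(s)\,ds\,dt\le\frac12A_J^2.
\end{equation}
The function $\tilde G:=\omega y^{2-p}|v|^{p-2}v$, taken to be $0$ when $y=0$, satisfies $\|\tilde G\|_{L^{p'}}=\omega y$ and $\langle v,\tilde G\rangle=\omega y^2$. Pair Duhamel's formula
\[
v(t)=e^{i(t-T)\Delta}v(T)-i\int_T^te^{i(t-s)\Delta}G(s)\,ds
\]
with $\tilde G(t)$ and integrate over $J=[T,S]$. By \eqref{disp}, \eqref{TT} and \eqref{schur},
\[
A_J^2\le\|v(T)\|_{L^2}\Big\|\int_Je^{-it\Delta}\tilde G(t)\,dt\Big\|_{L^2}+\frac12A_J^2\le\frac1{\sqrt2}\|v(T)\|_{L^2}A_J+\frac12A_J^2.
\]
As $S$ is arbitrary, $\int_T^\infty\omega y^2dt\le2\|v(T)\|_{L^2}^2$. Both claims follow, because \eqref{TT} and \eqref{schur} also give
\[
\|e^{-it_2\Delta}v(t_2)-e^{-it_1\Delta}v(t_1)\|_{L^2}^2\le\frac12\int_{t_1}^{t_2}\omega y^2dt,\qquad T\le t_1\le t_2.\qedhere
\]
\end{proof}

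\subsection{Variational analysis}
The sharp Gagliardo--Nirenberg inequality \cite[Theorem 1.2]{Farah} states that, for $0<b<2$ and $\alpha>2-b$, the ground state maximizes the quotient $P(f)/(\|f\|_{L^2}^{2-b}\|\nabla f\|_{L^2}^m)$ over $H^1\setminus\{0\}$ and satisfies $P(Q)=\|\nabla Q\|_{L^2}^2$. Setting
\[
K:=\|\nabla Q\|_{L^2}\big(\|Q\|_{L^2}/\|u_0\|_{L^2}\big)^{\sigma_c},
\]
we therefore have
\begin{equation}\label{GN}
P(f)\le K^{2-m}\|\nabla f\|_{L^2}^m\quad\text{whenever }\|f\|_{L^2}\le\|u_0\|_{L^2}.
\end{equation}

\begin{lemma}[\cite{Farah,FG}]\label{lem-trap}
Under the hypotheses of Theorem \ref{theo-focus}, the solution is global, and there is $\rho\in(0,1)$ such that $\|\nabla u(t)\|_{L^2}<\rho K$ for all $t\in\R$.
\end{lemma}

\begin{proof}
Let $g(y):=\frac12y^2-\frac1mK^{2-m}y^m$. Conditions \eqref{con-energy} and \eqref{con-grad} say that $E(u_0)<g(K)$ and $\|\nabla u_0\|_{L^2}<K$. Choose $\rho<1$ with $E(u_0)<g(\rho K)$ and $\|\nabla u_0\|_{L^2}<\rho K$. By \eqref{GN} and the conservation laws, $g(\|\nabla u(t)\|_{L^2})\le E(u_0)$. Hence the continuous function $\|\nabla u(t)\|_{L^2}$ never reaches $\rho K$.
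\end{proof}

For the defocusing equation, the conservation laws bound the $H^1$ norm directly. Thus in both theorems $u$ is global and bounded in $H^1$. From now on, constants may depend on $u_0$ and on the exponents, but on nothing else.

\subsection{Morawetz estimate}
Let $\varphi$ be smooth and real, with $\nabla\varphi(0)=0$ and with bounded derivatives of orders one to four. The virial identity for $M_\varphi(t):=2\int\nabla\varphi\cdot\ima(\overline u\nabla u)\,dx$ reads
\begin{equation}\label{virial}
\begin{aligned}
M_\varphi'(t)={}&4\sum_{j,k}\int\partial^2_{jk}\varphi\,\rea(\partial_j\overline u\,\partial_ku)\,dx-\int\Delta^2\varphi\,|u|^2dx\\
&\pm\frac2{\alpha+2}\int\Big(\alpha\Delta\varphi+2b\,\frac{x\cdot\nabla\varphi}{|x|^2}\Big)|x|^{-b}|u|^{\alpha+2}dx
\end{aligned}
\end{equation}
(see \cite{FG} or the Appendix).

\begin{proposition}\label{prop-mora}
Let $u$ be as in Theorem \ref{theo-focus} or Theorem \ref{theo-defocus}. For every bounded interval $I$ with $|I|\ge1$,
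\begin{equation}\label{mora}
\int_IP(u(t))\,dt\lesssim|I|^{\frac1{1+b}}.
\end{equation}
\end{proposition}

\begin{proof}
For $R\ge1$ let
\[
\varphi:=R\sqrt{R^2+|x|^2},\qquad\psi:=(1+|x|^2/R^2)^{-1/2},\qquad\chi:=\psi^2.
\]
Then $\nabla\varphi=\psi x$, so $|M_\varphi|\lesssim R$. By scaling, $|\Delta^2\varphi|+|\Delta\chi|\lesssim R^{-2}$. The Hessian of $\varphi$ has eigenvalues $\psi$ and $\psi^3$, both of which lie in $[\chi^2,1]$. In particular, the bracket in the last integral of \eqref{virial} lies between $2m\chi^{\alpha+2}$ and $2m$. Therefore
\begin{equation}\label{mora-1}
\frac14M_\varphi'+CR^{-2}\ge
\begin{cases}
\|\chi\nabla u\|_{L^2}^2-P(u)&\text{(focusing)},\\
P(\chi u)&\text{(defocusing)}.
\end{cases}
\end{equation}
Since $1-\chi^{\alpha+2}\lesssim\min\{1,|x|^2/R^2\}\le(|x|/R)^b$ and $u$ is bounded in $L^{\alpha+2}$, we have
\begin{equation}\label{mora-2}
P(u)\le P(\chi u)+CR^{-b}.
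\end{equation}
In the focusing case we also use the identity $\|\nabla(\chi u)\|_{L^2}^2=\|\chi\nabla u\|_{L^2}^2-\int\chi\Delta\chi\,|u|^2dx$. Together with \eqref{GN} and Lemma \ref{lem-trap}, it gives
\begin{equation}\label{mora-3}
P(\chi u)\le K^{2-m}\|\chi\nabla u\|_{L^2}^m+CR^{-2}\le\rho^{m-2}\|\chi\nabla u\|_{L^2}^2+CR^{-2}.
\end{equation}
From \eqref{mora-1}--\eqref{mora-3} we get $\delta P(u)\le\frac14M_\varphi'+CR^{-b}$, where $\delta=\rho^{2-m}-1>0$ in the focusing case and $\delta=1$ in the defocusing case. Hence $\int_IP(u)\,dt\lesssim R+|I|R^{-b}$, and we take $R=|I|^{1/(1+b)}$.
\end{proof}

\section{Energy scattering in two dimensions}\label{S3}

In this section we use only that $u$ is a global solution which is bounded in $H^1$ and satisfies \eqref{mora}. We first control the potential by a power of $P$.

\begin{lemma}\label{lem-pot}
There is $\theta\in(0,1)$ such that, for $1\le r\le1+\theta$ and $f$ in a bounded subset of $H^1$,
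\[
\big\||x|^{-b}|f|^\alpha\big\|_{L^r}\lesssim P(f)^{2\theta}.
\]
\end{lemma}

\begin{proof}
Note first that
\begin{equation}\label{weight}
\int|x|^{-c}|f|^\gamma dx\lesssim\|f\|_{H^1}^\gamma\quad\text{if }0<c<2\text{ and }\gamma>2-c.
\end{equation}
Indeed, $|x|^{-c}\in L^{\nu_1}+L^{\nu_2}$ whenever $1<\nu_1<\frac2c<\nu_2$. For $\nu_j$ close to $\frac2c$ we have $2<\gamma\nu_j'<\infty$, so H\"older's inequality and the Sobolev embedding apply.

Now let $\tau:=2\theta r$, with $\theta$ small. H\"older's inequality gives
\[
\int|x|^{-br}|f|^{\alpha r}dx\lesssim P(f)^\tau\Big(\int|x|^{-c}|f|^\gamma dx\Big)^{1-\tau},\qquad
c=\frac{b(r-\tau)}{1-\tau},\quad\gamma=\frac{\alpha r-(\alpha+2)\tau}{1-\tau}.
\]
As $\theta\to0$ we have $(c,\gamma)\to(b,\alpha)$, uniformly in $r\in[1,1+\theta]$. Since $0<b<2$ and $\alpha>2-b$, the last integral is bounded by \eqref{weight} when $\theta$ is small enough.
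\end{proof}

Fix this $\theta$. Then fix $p<\infty$ so large that
\[
\lambda=1-\frac2p>\mu:=1-\frac{\theta b}{1+b}\qquad\text{and}\qquad r:=\frac1\lambda\le1+\theta,
\]
and define the bounded continuous function
\[
w(t):=P(u(t))^\theta.
\]
Since $\frac1{p'}=\frac1r+\frac1p$, Lemma \ref{lem-pot} and H\"older's inequality yield
\begin{align}
\|F(u(t))\|_{L^{p'}}&\lesssim w(t)^2\|u(t)\|_{L^p},\label{F1}\\
\|F(u(t))-F(u(s))\|_{L^{p'}}&\lesssim\big(w(t)^2+w(s)^2\big)\|u(t)-u(s)\|_{L^p}.\label{F2}
\end{align}
In particular $P(u)\lesssim\|F(u)\|_{L^{p'}}\|u\|_{L^p}\lesssim\|u\|_{L^p}^2$, that is,
\begin{equation}\label{w-Lp}
w(t)\lesssim\|u(t)\|_{L^p}^{2\theta}.
\end{equation}
By \eqref{mora} and H\"older's inequality in time,
\begin{equation}\label{w-av}
\int_Iw(t)\,dt\lesssim|I|^\mu\quad\text{for }|I|\ge1.
\end{equation}
Since $\mu<\lambda<1$, summing over the regions $|t-s|\le1$ and $2^j<|t-s|\le2^{j+1}$ gives the key bound
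\begin{equation}\label{key}
\sup_{t\in\R}\int_\R|t-s|^{-\lambda}w(s)\,ds\lesssim1+\sum_{j\ge0}2^{j(\mu-\lambda)}<\infty.
\end{equation}

\begin{proposition}\label{prop-decay}
As $t\to\infty$, we have $\|u(t)\|_{L^p}\to0$, and hence $w(t)\to0$.
\end{proposition}

\begin{proof}
Let $H(t):=\int_0^t(t-s)^{-\lambda}w(s)\,ds$. By Fubini's theorem and \eqref{w-av},
\[
\frac1L\int_0^LH(t)\,dt\lesssim L^{-\lambda}\int_0^Lw(s)\,ds\lesssim L^{\mu-\lambda}\to0\quad\text{as }L\to\infty,
\]
so $\liminf_{t\to\infty}H(t)=0$. Given $\eps>0$, we can therefore choose $T>0$ such that
\[
H(T)\le\eps\qquad\text{and}\qquad\sup_{t\ge T}\|e^{it\Delta}u_0\|_{L^p}\le\eps.
\]
For $t\ge T$, Duhamel's formula, \eqref{disp} and \eqref{F1} give
\[
\|u(t)\|_{L^p}\le\eps+C\int_0^t(t-s)^{-\lambda}w(s)^2\|u(s)\|_{L^p}\,ds.
\]
The integral over $[0,T]$ is at most $CH(T)$, because $t-s\ge T-s$ and $w\|u\|_{L^p}$ is bounded. By \eqref{w-Lp} and \eqref{key}, the integral over $[T,t]$ is at most $CX(t)^{1+2\theta}$, where $X(t):=\sup_{T\le s\le t}\|u(s)\|_{L^p}$. Thus
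\[
X(T)\le C_0\eps,\qquad X(t)\le C_0\eps+C_0X(t)^{1+2\theta}\quad(t\ge T),
\]
with $C_0$ independent of $\eps$ and $T$. If $C_0(2C_0\eps)^{2\theta}<\frac12$, the continuous function $X$ cannot take the value $2C_0\eps$. Hence $\|u(t)\|_{L^p}\le2C_0\eps$ for all $t\ge T$.
\end{proof}

\noindent{\bf Proof of Theorems \ref{theo-focus} and \ref{theo-defocus}.}
Global existence was shown in Section \ref{S2}. Since $\overline u(-t)$ satisfies the same hypotheses as $u$, we need only treat $t\to+\infty$.

We apply Lemma \ref{lem-linear} to $v(t)=u(t)$ and to $v(t)=u(t+h)-u(t)$ for each $h>0$. By \eqref{F1} and \eqref{F2}, the first condition in \eqref{small} holds for both with
\[
\omega(t)=C\big(w(t)^2+w(t+h)^2\big).
\]
By \eqref{key}, the integral in \eqref{small} is $O(\sup_{s\ge T}w(s))$, uniformly in $t$ and $h$. Proposition \ref{prop-decay} thus provides one $T$ for which the second condition holds for all $h>0$. We conclude that $z(t):=e^{-it\Delta}u(t)$ converges in $L^2$ to some $u_0^+$, and that
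\begin{equation}\label{diff}
\|u(t+h)-u(t)\|_{L^2}\le2\|u(T+h)-u(T)\|_{L^2}\qquad(t\ge T,\ h>0).
\end{equation}

It remains to prove that $\nabla z(t)\to\nabla u_0^+$ in $L^2$. Let $D_h:=e^{ih\Delta}-1$. By Plancherel's theorem and the formula $\int_0^\infty|e^{-ih|\xi|^2}-1|^2h^{-2}dh=\pi|\xi|^2$, every $f\in L^2$ satisfies
\begin{equation}\label{planch}
\pi\|\nabla f\|_{L^2}^2=\int_0^\infty\|D_hf\|_{L^2}^2\,\frac{dh}{h^2},
\end{equation}
both sides being infinite if $f\notin H^1$. Since $F(u)$ is bounded in $L^{p'}$, Duhamel's formula with \eqref{TT}, together with the conservation of mass, gives
\[
\|u(t+h)-u(t)-D_hu(t)\|_{L^2}=\|u(t+h)-e^{ih\Delta}u(t)\|_{L^2}\lesssim\min\{1,h^{1-\lambda/2}\}.
\]
Using this on both sides of \eqref{diff}, we obtain for all $t\ge T$
\[
\|D_hz(t)\|_{L^2}=\|D_hu(t)\|_{L^2}\le2\|D_hu(T)\|_{L^2}+C\min\{1,h^{1-\lambda/2}\}=:\Phi(h).
\]
Letting $t\to\infty$ shows that $\|D_hu_0^+\|_{L^2}\le\Phi(h)$ as well. Now $\int_0^\infty\Phi(h)^2h^{-2}dh<\infty$, by \eqref{planch} for $f=u(T)$ and because $\lambda<1$. Hence $u_0^+\in H^1$, and dominated convergence gives
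\[
\pi\|\nabla(z(t)-u_0^+)\|_{L^2}^2=\int_0^\infty\|D_h(z(t)-u_0^+)\|_{L^2}^2\,\frac{dh}{h^2}\to0\quad\text{as }t\to\infty.
\]
Therefore $\|u(t)-e^{it\Delta}u_0^+\|_{H^1}=\|z(t)-u_0^+\|_{H^1}\to0$.
\hfill$\Box$

\appendix

\section{The virial identity for $H^1$ solutions}\label{S4}

We check that the singularity of $|x|^{-b}$ does not affect \eqref{virial} for any $0<b<2$. The operator $\Lambda:=2\nabla\varphi\cdot\nabla+\Delta\varphi$ is skew-symmetric, and $M_\varphi=\ima\int\overline u\,\Lambda u\,dx$. Let $J_\eps$ be a standard mollifier in $x$, and write $v=J_\eps u$ and $F=F(u)$. Then $i\partial_tv+\Delta v=\pm J_\eps F$, and integration by parts gives
\begin{equation}\label{virial-eps}
\frac d{dt}\ima\int\overline v\,\Lambda v\,dx=4\sum_{j,k}\int\partial_{jk}^2\varphi\,\rea(\partial_j\overline v\,\partial_kv)\,dx-\int\Delta^2\varphi\,|v|^2dx\pm2\rea\int\overline{J_\eps F}\,\Lambda v\,dx.
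\end{equation}
Fix $1<q<\min\{2,2/b\}$. By \eqref{weight}, $F$ is bounded in $L^q$. Since $|\nabla\varphi|\lesssim\min\{1,|x|\}$ and $b<2$, H\"older's inequality and the Sobolev embedding show that $F\nabla\varphi$ is bounded in $L^2$. As $\nabla\varphi$ is Lipschitz, Young's inequality gives
\[
\|(J_\eps F)\nabla\varphi-J_\eps(F\nabla\varphi)\|_{L^2}\lesssim\eps\big\|J_\eps|F|\big\|_{L^2}\lesssim\eps^{2-2/q}\|F\|_{L^q}.
\]
So, as $\eps\to0$, we have $(J_\eps F)\nabla\varphi\to F\nabla\varphi$ in $L^2$, $J_\eps F\to F$ in $L^q$, and $v\to u$ in $H^1\subset L^{q'}$. These limits hold for each $t$, with bounds uniform in $t$. We may therefore pass to the limit in the time-integrated form of \eqref{virial-eps}. The last term becomes $\pm$ the quantity
\[
2\rea\int\overline F\,\Lambda u\,dx=\frac4{\alpha+2}\int|x|^{-b}\nabla\varphi\cdot\nabla\big(|u|^{\alpha+2}\big)\,dx+2\int\Delta\varphi\,|x|^{-b}|u|^{\alpha+2}dx.
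\]
The field $|x|^{-b}\nabla\varphi$ belongs to $W^{1,1}_{\rm loc}$ and has divergence $|x|^{-b}(\Delta\varphi-b|x|^{-2}x\cdot\nabla\varphi)$. Integrating by parts, first for $u\in C_0^\infty$ and then for $u\in H^1$ by density, we arrive at \eqref{virial}.

\end{document}
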